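\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsfonts, enumerate}

\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\HYP}{\mathsf{HYP}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\zj}{\emptyset'}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
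\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\begin{document}

\title{Almost Periodic Points and Minimal Choice Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Day proved that the existence of almost periodic points, $\AP$, lies strictly between $\WKL$ and $\ACA$. This paper shows that $\AP$ is equivalent over $\RCA_0$ to a choice principle: every sequence of non-empty finite sets has a choice function whose range is minimal. It is also equivalent to the existence of $\Sigma^0_1$ minimal prime ideals. We show that $\AP$ yields hyperimmune functions, that it does not follow from $\WKL$ together with cohesiveness and Cohen genericity, and that it holds in every $\omega$-model of $\WKL_0$ made up of $\Delta^0_2$ sets. These results answer the three questions in Day's paper.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A point of a dynamical system is \emph{almost periodic} if its orbit returns to each neighborhood of the point with bounded gaps. A compact system may have no periodic points at all, but it always has points with this weaker property.

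\begin{theorem}[Birkhoff]
Every continuous transformation of a non-empty compact metric space has an almost periodic point.
\end{theorem}

Day \cite{Day} studied this theorem for closed subsets of Cantor space, from the point of view of reverse mathematics. His main result is that it is strictly stronger than $\WKL$ and strictly weaker than $\ACA$ over $\RCA_0$. It follows that the Turing degrees that compute an almost periodic point of every computable system form a proper subclass of the $\PA$ degrees. We call them the \emph{$\AP$ degrees}. Day asked three questions. Do the $\AP$ degrees have another characterization? Is one of them computably dominated? Does every computable system have a computably dominated almost periodic point?

The aim of this paper is to identify the strength of Birkhoff's theorem and to sharpen both of Day's separations. We compare three principles.
\begin{enumerate}
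\item $\AP$: Every system on Cantor space has an almost periodic point.
\item $\MC$: Every sequence of non-empty finite sets has a choice function whose range is minimal under inclusion.
\item $\HYP$: For every set $A$, there is a function that is not majorized by any total $A$-computable function.
\end{enumerate}
In Section~\ref{sect: MC}, we prove that $\AP$ and $\MC$ are equivalent over $\RCA_0$ (Theorem~\ref{thm: equiv}). The strength of $\AP$ is unchanged if it is restricted to subshifts of $2^\omega$, or extended to all compact metric spaces. It also has an algebraic form. For countable commutative rings, the existence of prime ideals is equivalent to $\WKL$ \cite{FSS}, and the existence of minimal prime ideals is equivalent to $\ACA$ \cite{Hat}. We show that if the minimal prime ideal only has to be enumerated, then the resulting statement is equivalent to $\AP$. These equivalences characterize the $\AP$ degrees, and so answer the first question.

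In Section~\ref{sect: HYP}, we show that $\AP$ implies $\HYP$ (Theorem~\ref{thm: hyp}), and answer the other two questions negatively. One might then expect $\AP$ to be $\WKL$ plus some amount of genericity. In Section~\ref{sect: sep}, we build an $\omega$-model of $\WKL_0$ and the cohesiveness principle $\COH$ that contains a Cohen generic relative to each of its sets, and in which $\AP$ fails (Theorem~\ref{thm: sep}). Thus
\[\WKL \;<\; \WKL+\HYP \;<\; \AP \;<\; \ACA.\]

Day separated $\ACA$ from $\AP$ by constructing a particular model of low sets. In Section~\ref{sect: delta2}, we show that \emph{every} $\Delta^0_2$ $\PA$ degree is an $\AP$ degree (Theorem~\ref{thm: delta2}). Consequently every $\omega$-model of $\WKL_0$ made up of $\Delta^0_2$ sets satisfies $\AP$. Here $\Delta^0_2$ cannot be replaced by $\Delta^0_3$. Section~\ref{sect: degrees} contains an application to tilings and two questions. In particular, we have not been able to decide whether $\AP$ follows from $\WKL$ and Ramsey's theorem for pairs.

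Some related ideas come from the enumeration degrees. Jeandel \cite{Jea} treated minimal subshifts and maximal ideals as instances of one notion of maximality, and related the points of a minimal subshift to enumerations of its language. The languages of minimal subshifts \cite{McC} and the complements of maximal independent sets in graphs \cite{AGK} both have exactly the cototal degrees. Those results concern one minimal object at a time, whereas we must control all the minimal subsystems of a given system. The principle $\MC$ also resembles the finite intersection principle of Dzhafarov and Mummert \cite{DM}. That principle asks for an enumeration of a maximal object and yields hyperimmune sets, but it is incomparable with $\WKL$.

\section{Systems and Choice Functions in $\RCA_0$}
\label{sect: prelim}

\noindent Our reference for second order arithmetic is \cite{Sim}. We write $\lambda$ for the empty string and $\preceq$ for the initial segment relation. A \emph{factor} of a string or sequence is a block of consecutive letters in it.

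We use the coding of \cite[\S 2]{Day}. An order preserving map $f:2^{<\omega}\to 2^{<\omega}$ encodes a transformation $F$ of $2^\omega$ if, for each $l$, all sufficiently long strings $\sigma$ satisfy $|f(\sigma)|\ge l$. We may assume that $|f(\sigma)|<|\sigma|$ for $\sigma\neq\lambda$. A \emph{system} is a pair $(C,f)$, where $C$ is a tree, $[C]\neq\emptyset$ and $f(C)\subseteq C$. Day shows in $\RCA_0$ that each $(C,f^k)$ is then a system and that orbits exist. A point $X\in[C]$ is \emph{almost periodic} if
\[(\forall c)(\exists b)(\forall n)(\exists k<b)\; F^{n+k}(X)\succeq X\rest c.\]
A \emph{subshift} is a system in which $f$ deletes the first letter. If $S$ is a tree and $[S]$ is non-empty and invariant under $F$, then the tree $\{\sigma : (\forall k\le|\sigma|)\, f^k(\sigma)\in S\}$ gives a system with the same paths. So we may also present systems as $\Pi^0_1$ classes.

Finite sets are always given by canonical codes. The range of a function is a $\Sigma^0_1$ class, and need not exist as a set.

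\begin{definition}[$\RCA_0$]
Let $\seq{E_i : i\in\omega}$ be a sequence of non-empty finite sets.
\begin{enumerate}[(i)]
\item A \emph{choice function} is a function $y$ with $y(i)\in E_i$ for all $i$. It is \emph{minimal} if there is no choice function $z$ with $\ran z\subsetneq\ran y$.
\item A $\Sigma^0_1$ class $L$ is a \emph{minimal transversal} if it meets every $E_i$, and for each $x\in L$ there is a $j$ with $E_j\cap L=\{x\}$. We call $E_j$ a \emph{witness} for $x$.
\end{enumerate}
\end{definition}

\begin{lemma}[$\RCA_0$]
\label{lemma: transversal}
The minimal transversals are exactly the ranges of the minimal choice functions.
\end{lemma}
\begin{proof}
Let $y$ be a choice function. If $x\in\ran y$ has no witness, then each $E_j$ contains an element of $\ran y$ other than $x$. Searching for these elements gives a choice function with smaller range.

Conversely, let $L$ be a minimal transversal. A search gives a choice function with range contained in $L$. Any such function must choose $x$ from a witness for $x$, so its range is all of $L$.
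\end{proof}

A non-empty $\Sigma^0_1$ family of finite sets can be listed as a sequence, possibly with repetitions. We will therefore apply $\MC$ to such families.

\section{Minimal Choice Functions}
\label{sect: MC}

\noindent We call a $\Sigma^0_1$ prime ideal $\fp$ of a commutative ring \emph{minimal} if, for each $a\in\fp$, there is a $b\notin\fp$ such that $ab$ is nilpotent. This is the usual first order criterion for minimality.

\begin{theorem}
\label{thm: equiv}
The following are equivalent over $\RCA_0$.
\begin{enumerate}
\item $\AP$.
\item Every subshift of $2^\omega$ has an almost periodic point.
\item If $T$ is a continuous transformation of a compact metric space, then every non-empty closed set $D$ with $T(D)\subseteq D$ contains an almost periodic point.
\item $\MC$.
\item Every countable commutative ring with $1\ne0$ has a $\Sigma^0_1$ minimal prime ideal.
\end{enumerate}
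\end{theorem}

The main work is in the next two propositions.

\begin{proposition}[$\RCA_0$]
\label{prop: MC to AP}
$\MC$ implies $\AP$.
\end{proposition}
\begin{proof}
Let $(C,f)$ be a system. Call a finite set of strings $E$ \emph{unavoidable} if there is an $n$ such that
\begin{equation}
\label{e: unavoidable}
(\forall\pi\in C\cap\{0,1\}^n)(\exists k\le n)(\exists\tau\in E)\; f^k(\pi)\succeq\tau.
\end{equation}
This is a $\Sigma^0_1$ property. The set $\{\lambda\}$ has it, and $\emptyset$ does not because $C$ is infinite. Let $L$ be a minimal transversal of the unavoidable sets.

\begin{claim}
Let $\sigma\in L$, let $m\geq|\sigma|$, and let $G$ be a finite set of strings. Suppose that for each $\rho\succeq\sigma$ in $C$ of length $m$, there is a $k'\le m$ such that $f^{k'}(\rho)$ extends an element of $G$. Then $G$ meets $L$.
\end{claim}
\begin{proof}
Let $E$ be a witness for $\sigma$, and let $n$ satisfy \eqref{e: unavoidable}. By $\Sigma^0_1$ bounding, there is an $n'\ge n+m$ such that $|f^k(\pi)|\ge m$ whenever $k\le n$ and $|\pi|=n'$. Take $\pi\in C$ of length $n'$. For some $k\le n$, the string $f^k(\pi)$ extends an element of $E$. If this element is $\sigma$, then the hypothesis applies to $\rho=f^k(\pi)\rest m$, and so $f^{k+k'}(\pi)$ extends an element of $G$ for some $k'\le m$. Hence $(E\setminus\{\sigma\})\cup G$ is unavoidable, and must meet $L$. But $E\setminus\{\sigma\}$ does not meet $L$.
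\end{proof}

Take $G$ to be $\emptyset$, $\{\sigma0,\sigma1\}$ and $\{\tau\}$ in turn. The claim shows that for every $\sigma\in L$:
\begin{enumerate}[(a)]
\item $\sigma\in C$.
\item $\sigma0\in L$ or $\sigma1\in L$.
\item If $f^k(\sigma)\succeq\tau$, then $\tau\in L$.
\end{enumerate}
As $\lambda\in L$, we can use (b) and $\Sigma^0_1$ induction to find an $X$ all of whose initial segments lie in $L$. By (a), $X\in[C]$. By (c), all initial segments of all the points $F^n(X)$ lie in $L$.

Fix $c$. Let $E$ be a witness for $X\rest c$, and let $b$ satisfy \eqref{e: unavoidable}. For every $n$, there is a $k\le b$ such that $F^{n+k}(X)$ extends some $\tau\in E$. Then $\tau\in L$, so $\tau=X\rest c$. Hence $X$ is almost periodic.
\end{proof}

For the converse, we build words out of blocks that are labeled by finite approximations to transversals. Each block will contain every lower level block whose label is a subset of its own. If some element of a label is superfluous, then there are arbitrarily long blocks that omit it, and an almost periodic point cannot allow this.

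\begin{proposition}[$\RCA_0$]
\label{prop: AP to MC}
For every sequence $\seq{E_i}$ of non-empty finite sets, there is a subshift $(C,f)$ such that each almost periodic point of $(C,f)$ enumerates a minimal transversal of $\seq{E_i}$. The tree $C$ and one of its paths are computable from $\seq{E_i}$.
\end{proposition}
\begin{proof}
Call $K\subseteq[0,k)$ \emph{$k$-admissible} if $K$ meets every $E_i$ such that $i<k$ and $E_i\subseteq[0,k)$. The set $[0,k)$ is $k$-admissible. If $K$ is $k$-admissible and $j\le k$, then $K\cap[0,j)$ is $j$-admissible.

For each $k$-admissible $K$ we define a string $B(k,K)$, the \emph{$k$-block with label $K$}. Let $B(0,\emptyset)=\lambda$. Suppose that $K$ is $(k+1)$-admissible, and let $r=r_k=2^k+5$. List all the $k$-admissible subsets of $K$, with repetitions, as $K_1,\ldots,K_r$, starting with $K_1=K\cap[0,k)$. Define
\[B(k+1,K)=B(k,K_1)\,a_1\,B(k,K_2)\,a_2\cdots a_{r-1}\,B(k,K_r),\]
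where $a_1a_2\ldots a_{r-1}=110d0^{r-5}$, and $d=1$ if and only if $k\in K$. All $k$-blocks have the same length $\ell_k$, and $\ell_{k+1}+1=r_k(\ell_k+1)$. By induction, a block determines its label.

A \emph{$k$-word} is a string $B_1b_1B_2b_2\ldots B_m$, where the $B_i$ are $k$-blocks and the $b_i$ are arbitrary letters. Every $(k+1)$-word is a $k$-word.

\begin{claim}
If $j<k$, then $B(j,J)$ is a factor of $B(k,K)$ if and only if $J\subseteq K$.
\end{claim}
\begin{proof}
If $J\subseteq K$, then $B(j,J)$ is a factor of $B(j+1,K\cap[0,j+1))$, which is an initial segment of $B(k,K)$.

For the converse, we show by induction on $j$ that a $j$-block can only occur in a $j$-word at a position divisible by $\ell_j+1$. This is trivial for $j=0$. In a $(j+1)$-word, the letters that separate the $j$-blocks form consecutive groups $110d0^{r_j-5}b$, the last group lacking its $b$. In this sequence of letters, $110$ occurs only at the start of a group. By the induction hypothesis, any occurrence of a $(j+1)$-block is aligned with the $j$-blocks of the word. Its first three separating letters are $110$, so it is aligned with the $(j+1)$-blocks too.

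Now $B(k,K)$ is a $j$-word, built from $j$-blocks whose labels are subsets of $K$. By the above, these are the only $j$-blocks that occur in it.
\end{proof}

Let $C$ be the set of strings $\sigma$ that are factors of some $|\sigma|$-word. Membership in $C$ is decided by a bounded search. The set $C$ is closed under taking factors, and $\bigcup_kB(k,[0,k))$ is a path through it. So $C$ defines a subshift. Each element of $[C]$ contains a $k$-block for every $k$.

Let $X\in[C]$ be almost periodic, and let $L$ be the union of the labels of the blocks that occur in $X$. Then $L$ is $\Sigma^0_1$ in $X$. Since $X$ contains blocks of every level, $L$ meets every $E_i$.

\begin{claim}
For each $k$, there is an $m>k$ such that the label of every $m$-block occurring in $X$ includes $L\cap[0,k)$.
\end{claim}
\begin{proof}
By $\Sigma^0_1$ induction, $L\cap[0,k)$ is a finite set, and there is a $\sigma\prec X$ such that each element of this set is in the label of a block occurring in $\sigma$. As $X$ is almost periodic, every sufficiently long factor of $X$ contains $\sigma$. Choose $m>k$ so that $\ell_m>|\sigma|$ and every factor of length $\ell_m$ contains $\sigma$. Now apply the first claim.
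\end{proof}

Let $x\in L$. By the second claim, there is a $k>x$ such that every $k$-block in $X$ has $x$ in its label. By the same claim, $X$ contains a block $B(m,K)$ with $m>k$ and $K\supseteq L\cap[0,k)$. Let $J=(L\cap[0,k))\setminus\{x\}$. If $J$ were $k$-admissible, then $B(k,J)$ would occur in $B(m,K)$, and hence in $X$. This contradicts the choice of $k$. So some $E_i\subseteq[0,k)$ is disjoint from $J$. As $E_i$ meets $L$, it is a witness for $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: equiv}]
Both (1) and (3) include (2) as a special case. The two propositions show that (2) implies (4) and that (4) implies (1). Three implications remain.

\emph{(1) implies (3).} By \cite[\S3]{Day}, we may work in $\WKL_0$. Then $T$ has a modulus of uniform continuity \cite[Theorem IV.2.2]{Sim}, so orbits exist. For each $j$, let $\seq{x_{i,j}: i\le n_j}$ be the $2^{-j}$-net in the code for the compact space. Let $P$ be the class of functions $p$ such that, for all $j$,
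\[p(j)\le n_j\quad\text{and}\quad d(x_{p(j),j},x_{p(j+1),j+1})\le2^{1-j}.\]
For $p\in P$, let $\pi(p)=\lim_jx_{p(j),j}$. Given any point $z$, a search finds $p\in P$ with $\pi(p)=z$.

Consider the sequences $\seq{p_n}$ from $P$ such that $\pi(p_n)\in D$ and $\pi(p_{n+1})=T(\pi(p_n))$ for all $n$. They form a bounded $\Pi^0_1$ class, which is non-empty because it contains a code for the orbit of any point of $D$. This class is invariant under deletion of the first term. Writing the $p_n$ in binary as the columns of a set turns it into a system. If $\seq{p_n}$ is almost periodic, then for each $j$, the $n$ with $p_n(j)=p_0(j)$ occur with bounded gaps. For these $n$, we have $d(\pi(p_n),\pi(p_0))\le2^{3-j}$. So $\pi(p_0)$ is almost periodic.

\emph{(4) implies (5).} Let $L$ be a minimal transversal of the finite subsets of the ring whose product is nilpotent. For $a\in L$, let $N_a$ be a witness for $a$ with $a$ removed. So $N_a\cap L=\emptyset$ and $a\prod N_a$ is nilpotent. Observe that if $N$ is finite, $N\cap L=\emptyset$ and $c\prod N$ is nilpotent, then $c\in L$. This is because the product of $N\cup\{c\}$ is nilpotent.

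Taking $N=N_a\cup N_{a'}$ shows that if $a,a'\in L$, then $ra+r'a'\in L$ for all $r$ and $r'$. Also $0\in L$, so $L$ is an ideal. It is proper, since otherwise $N_1$ would have nilpotent product and miss $L$. If $cc'\in L$ and $c\notin L$, then taking $N=N_{cc'}\cup\{c\}$ shows that $c'\in L$. So $L$ is prime. Finally, if $a\in L$ and $b=\prod N_a$, then $b\notin L$ and $ab$ is nilpotent.

\emph{(5) implies (4).} Given $\seq{E_i}$, let $m_i=\prod_{x\in E_i}t_x$ in $\mathbb{F}_2[t_0,t_1,\ldots]$. Let $I$ be the ideal generated by the monomials $m_i^{i+1}$. A polynomial is in $I$ exactly when all its monomials are, and a monomial of degree $n$ can only be divisible by $m_i^{i+1}$ if $i<n$. So $I$ exists.

Let $\fp$ be a $\Sigma^0_1$ minimal prime ideal of the quotient ring, and let $L=\{x:t_x\in\fp\}$. Each $m_i$ is nilpotent, so $L$ meets each $E_i$. Given $x\in L$, take $b\notin\fp$ and $k$ such that $(t_xb)^{2^k}\in I$. Some monomial $m$ of $b$ lies outside $\fp$, so no variable of $m$ has its index in $L$. In characteristic $2$, $(t_xm)^{2^k}$ is a monomial of $(t_xb)^{2^k}$, and so it is divisible by some $m_i$. Then $E_i\cap L=\{x\}$.
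\end{proof}

The two propositions are effective, and so they also characterize the $\AP$ degrees.

\begin{corollary}
\label{cor: degrees}
There is a computable subshift $U$, with a computable point, such that the following are equivalent for every set $Y$.
\begin{enumerate}
\item $Y$ has $\AP$ degree.
\item $Y$ computes an almost periodic point of $U$.
\item $Y$ computes a minimal choice function for every computable sequence of non-empty finite sets.
\end{enumerate}
\end{corollary}
\begin{proof}
Consider the sets $\{e\}\times E$, where $E$ is a non-empty member of the $e$th c.e.\ family of finite sets. The $e$th column of a minimal transversal of these sets is a minimal transversal of the $e$th family, with the empty set discarded. Let $U$ be the subshift that Proposition~\ref{prop: AP to MC} gives for these sets. Then (2) implies (3). The proof of Proposition~\ref{prop: MC to AP} shows that (3) implies (1), and (1) implies (2) by definition.
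\end{proof}

\section{Hyperimmune Functions}
\label{sect: HYP}

\noindent A degree is \emph{computably dominated} if every function below it is majorized by a computable function. Otherwise it is \emph{hyperimmune}. The principle $\HYP$ was isolated by Hirschfeldt, Shore and Slaman \cite{HSS} in their study of omitting types.

\begin{theorem}
\label{thm: hyp}
Every almost periodic point of the subshift $U$ has hyperimmune degree. Further, $\RCA_0$ proves that $\AP$ implies $\HYP$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor: degrees}, for the first statement it suffices to give a c.e.\ family all of whose minimal choice functions have hyperimmune degree.

Let $\varphi_e$ be the $e$th partial computable function of three variables. If $\varphi_e(e,j,k)$ converges, let $s(e,j,k)$ be the least stage by which it has converged and that exceeds both $k$ and $\varphi_e(e,j,k)$. Take distinct elements $x_{e,j}$ and $a_{e,j,k}$. The family consists of the following sets.
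\begin{enumerate}[(a)]
\item The pairs $P_{e,j,k}=\{x_{e,j},a_{e,j,k}\}$.
\item The sets $\{x_{e,j}\}$ such that $j\in\zj$.
\item The sets $\{a_{e,j,k}\}$ such that $s(e,j,k)$ is defined and $j\notin\zj[s(e,j,k)]$.
\end{enumerate}
List the family so that each pair appears once. Let $y$ be a minimal choice function, with range $L$.

Say that $y$ \emph{switches} at $(e,j,k)$ if it chooses $a_{e,j,k}$ from $P_{e,j,k}$ and $x_{e,j}$ from $P_{e,j,k+1}$. In this case both elements of $P_{e,j,k}$ are in $L$. So the witness for $a_{e,j,k}$ must be a singleton, and $s(e,j,k)$ is defined. Hence $y$ computes the total function
\[h(e,j,k)=\begin{cases}s(e,j,k)&\text{if $y$ switches at }(e,j,k),\\0&\text{otherwise.}\end{cases}\]
If no computable function majorizes $h$, then we are done. So suppose that $\varphi_e$ is total and majorizes $h$. As $s(e,j,k)>\varphi_e(e,j,k)$, there are no $j$ and $k$ such that $y$ switches at $(e,j,k)$.

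\begin{claim}
For all $j$, we have $j\in\zj$ if and only if $y$ chooses $x_{e,j}$ from $P_{e,j,0}$.
\end{claim}
\begin{proof}
If $j\notin\zj$, then every $\{a_{e,j,k}\}$ is in the family and $\{x_{e,j}\}$ is not. So $x_{e,j}$ can have no witness, and $x_{e,j}\notin L$.

If $j\in\zj$, then $x_{e,j}\in L$, and for large $k$ the set $\{a_{e,j,k}\}$ is not in the family. For such $k$, the element $a_{e,j,k}$ can have no witness, so $y$ chooses $x_{e,j}$ from $P_{e,j,k}$. As there are no switches, it makes the same choice from $P_{e,j,0}$.
\end{proof}

Thus $y$ computes $\zj$, and hence its settling time function. No computable function majorizes this.

The argument relativizes and uses only $\Sigma^0_1$ induction. So $\MC$ implies $\HYP$ over $\RCA_0$, and Theorem~\ref{thm: equiv} gives the second statement.
\end{proof}

This answers Day's second and third questions negatively. By the hyperimmune-free basis theorem \cite{JS}, there is an $\omega$-model of $\WKL_0$ in which $\HYP$ fails. So we also have a new proof that $\WKL_0$ does not prove $\AP$.

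\section{Separating $\AP$ from $\WKL+\COH$}
\label{sect: sep}

\noindent The principle $\COH$ \cite{CJS} states that for every sequence of sets $\seq{R_i}$, there is an infinite set that, for each $i$, is almost contained in $R_i$ or in its complement. The model in this section is built by adding $\PA$ degrees, cohesive sets and Cohen generics in turn. We need a property that survives all three steps and that rules out almost periodic points of some fixed system.

We work with the true natural numbers, and regard subshifts as non-empty closed sets. If $D$ is a $\Pi^0_1(Z)$ subshift, then the set of words that do not occur in $D$ is $Z$-c.e. For a non-empty word $w$, let $O(w)$ be the orbit of $w^\omega$.

Our fixed system is a product of the kind used in \cite[\S5]{Day}. Let $C_e=O(w)$ if the $e$th program, run on empty input, outputs the non-empty word $w$. Otherwise let $C_e=2^\omega$. These subshifts are uniformly $\Pi^0_1$, so $\prod_eC_e$, with the shift acting on each coordinate, is a computable system.

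\begin{definition}
A \emph{test} is a set $\cH$ of finite sets of words.
\begin{enumerate}[(a)]
\item A subshift $D$ \emph{passes} $\cH$ if every $N\in\cH$ contains a word that occurs in $D$. Otherwise $D$ \emph{fails} $\cH$.
\item $\cH$ is \emph{vacuous} if every periodic orbit passes it.
\item A \emph{$Z$-flaw} in $\cH$ is a pair $(D,O)$, where $D$ is a $\Pi^0_1(Z)$ subshift whose only minimal subsystem is the periodic orbit $O$, such that $D$ passes $\cH$ and $O$ fails $\cH$.
\end{enumerate}
A set $Z$ is \emph{fair} if, for every uniformly $Z$-c.e.\ sequence of tests $\seq{\cH_e}$, there is an $e$ for which one of the following holds.
\begin{enumerate}[(i)]
\item $C_e$ fails $\cH_e$.
\item $\cH_e$ has a $Z$-flaw.
\item $\cH_e$ is vacuous.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma: fair}
The empty set is fair. No fair set computes an almost periodic point of $\prod_eC_e$.
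\end{lemma}
\begin{proof}
Let $\seq{\cH_e}$ be uniformly c.e. By the recursion theorem, there is an $e$ such that the $e$th program searches for a word $w$ for which $O(w)$ fails $\cH_e$, and outputs it. If the search succeeds, then (i) holds. If not, then (iii) holds.

Now suppose that $Z$ computes an almost periodic point $\seq{X_e}$ of the product. Each $X_e$ is almost periodic. Let $\cH_e=\{\{u\}:u\text{ is a factor of }X_e\}$. A subshift passes $\cH_e$ exactly when it contains $X_e$. So $C_e$ passes $\cH_e$, and one of $O(0)$ and $O(1)$ fails it. If $D$ passes $\cH_e$, then the orbit closure of $X_e$ is a minimal subsystem of $D$ that also passes. So $\cH_e$ has no flaw. Hence $Z$ is not fair.
\end{proof}

Suppose that $\cH^W$ is a test that is c.e.\ in $W\oplus Z$, uniformly in $W$. Say that $D$ \emph{fails throughout} a closed class $A$ if $D$ fails $\cH^W$ for all $W\in A$. By compactness, this is equivalent to the following.
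\begin{enumerate}
\item[$(\dagger)$] There is a finite set $N$ of words, none occurring in $D$, such that for each $W\in A$, some member of $\cH^W$ is a subset of $N$.
\end{enumerate}
If $A$ is $\Pi^0_1(Z)$, then the set of $w$ such that $O(w)$ fails throughout $A$ is $Z$-c.e. Call $A$ \emph{full} if no periodic orbit fails throughout $A$.

The next lemma is the heart of the separation. It says that, in the absence of flaws, a single oracle can accommodate all periodic orbits at once. The nested words in its proof adapt Day's construction in \cite[\S5]{Day}.

\begin{lemma}
\label{lemma: full}
Let $P$ be a full $\Pi^0_1(Z)$ class. Suppose that $\cH^W$ has no $Z$-flaw for any $W\in P$. Then $\cH^W$ is vacuous for some $W\in P$.
\end{lemma}
\begin{proof}
We first show that fullness is partition regular.

\begin{claim}
If $A_0$ and $A_1$ are $\Pi^0_1(Z)$ subclasses of $P$ that are not full, then $A_0\cup A_1$ is not full.
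\end{claim}
\begin{proof}
Suppose that $O(w)$ fails throughout $A_0$, and $O(v)$ fails throughout $A_1$. We define a $Z$-computable sequence of words
\[w_0=w,\qquad w_{j+1}=w_j^{n_j}v^{j+1}\quad(n_j\geq1),\]
such that each $O(w_j)$ fails throughout $A_0$.

Given $w_j$, we find $n_j$ by a search. To see that the search succeeds, let $D_j$ consist of all shifts of the sequences $w_j^mv^{j+1}w_j^\omega$, for $m\in\omega$. This is a $\Pi^0_1$ subshift. Each of its points eventually enters $O(w_j)$, so $O(w_j)$ is its only minimal subsystem. As there are no flaws, $D_j$ fails throughout $A_0$. Take $N$ as in $(\dagger)$, and let $n$ exceed the length of every word in $N$. Every factor of $(w_j^nv^{j+1})^\omega$ of length at most $n$ occurs in $D_j$. So no word of $N$ occurs in $O(w_j^nv^{j+1})$, and this orbit fails throughout $A_0$.

Let $D^{(k)}$ be the set of sequences in which, for $1\le i\le k$, every factor of length $2|w_i|$ contains $v^i$. If $1\le i\le k$, then $w_k$ is a concatenation of copies of $w_i$ and $v$, and the last letter of each copy completes an occurrence of $v^i$. These copies, and the word $v^i$, have length at most $|w_i|$. It follows that $O(w_k)\subseteq D^{(k)}$.

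Hence $D=\bigcap_kD^{(k)}$ is a non-empty $\Pi^0_1(Z)$ subshift. Every point of $D$ contains $v^i$ for all $i$. So every subsystem of $D$ contains $v^\omega$, and $O(v)$ is the only minimal one. As there are no flaws, $D$ fails throughout $A_1$. Take $N$ as in $(\dagger)$. By compactness, there is a $k$ such that no word of $N$ occurs in $D^{(k)}$. Then $O(w_k)$ fails throughout $A_1$, as well as throughout $A_0$.
\end{proof}

By the claim, there is a $W$ such that $P\cap[W\rest n]$ is full for every $n$. For each periodic orbit $O$, the class of $W'\in P$ such that $O$ passes $\cH^{W'}$ is closed, and it meets every neighborhood of $W$. So it contains $W$.
\end{proof}

\begin{lemma}
\label{lemma: WKL fair}
If $Z$ is fair, then every non-empty $\Pi^0_1(Z)$ class has an element $W$ such that $W\oplus Z$ is fair.
\end{lemma}
\begin{proof}
We build a descending sequence of non-empty $\Pi^0_1(Z)$ classes, and take $W$ in their intersection. Each step deals with one index for a sequence of tests $\seq{\cH_e^W}$ that is uniformly c.e.\ in $W\oplus Z$. Let $P$ be the current class. We look for a subclass on which (i), (ii) or (iii) holds for some fixed $e$.

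For a $\Pi^0_1(Z)$ subshift $D$, the class of $W$ such that $D$ passes $\cH^W_e$ is $\Pi^0_1(Z)$, and its complement is open. So if there are $e$ and $W\in P$ such that $C_e$ fails $\cH^W_e$, or $\cH^W_e$ has a $Z$-flaw, then the same is true on a non-empty $\Pi^0_1(Z)$ subclass of $P$. As a $Z$-flaw is a $(W\oplus Z)$-flaw, this subclass will do.

Suppose that there are no such $e$ and $W$. Let $\cG_e$ be the set of all finite $N$ such that, for each $W\in P$, some member of $\cH^W_e$ is a subset of $N$. By compactness, these tests are uniformly $Z$-c.e. By $(\dagger)$, a subshift passes $\cG_e$ exactly when it passes $\cH^W_e$ for some $W\in P$. So $C_e$ passes $\cG_e$, and $\cG_e$ has no $Z$-flaw. As $Z$ is fair, some $\cG_e$ is vacuous. This says that $P$ is full for the tests $\cH^W_e$. By Lemma~\ref{lemma: full}, the $\Pi^0_1(Z)$ class $\{W\in P:\cH^W_e\text{ is vacuous}\}$ is non-empty.
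\end{proof}

\begin{lemma}
\label{lemma: generic fair}
Let $Z$ be fair. If $G$ is sufficiently generic, either for Cohen forcing or for Mathias forcing with $Z$-computable reservoirs, then $G\oplus Z$ is fair.
\end{lemma}
\begin{proof}
Fix a condition $c$, and an index for a sequence of tests $\seq{\cH^G_e}$ that is uniformly c.e.\ in $G\oplus Z$. In either forcing, the initial segments of the sets that satisfy $c$ form a $Z$-computable set of strings. Each such string is forced to be an initial segment of $G$ by some extension of $c$. So the tests
\[\cG_e=\bigcup\{\cH^G_e:G\text{ satisfies }c\}\]
are uniformly $Z$-c.e., and each member of $\cG_e$ is forced into $\cH^G_e$ by an extension of $c$.

Apply the fairness of $Z$ to $\seq{\cG_e}$. If $C_e$ fails $\cG_e$, then an extension of $c$ forces that $C_e$ fails $\cH^G_e$. If $(D,O)$ is a $Z$-flaw in $\cG_e$, then $c$ forces that $D$ passes $\cH^G_e$, and an extension forces that $O$ fails it. If $\cG_e$ is vacuous, then $c$ forces that $\cH^G_e$ is vacuous. So the conditions that deal with this index are dense.
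\end{proof}

\begin{theorem}
\label{thm: sep}
There is an $\omega$-model of $\WKL_0+\COH$ in which $\AP$ fails and which contains, for each of its sets $X$, a Cohen generic set for arithmetic relative to $X$. In particular, $\WKL_0+\COH+\HYP$ does not prove $\AP$.
\end{theorem}
\begin{proof}
Let $Z_0=\emptyset$ and $Z_{n+1}=Z_n\oplus G_n$. As $n$ cycles through the residues modulo $3$, choose $G_n$ to have $\PA$ degree relative to $Z_n$, to be Mathias generic over $Z_n$, and to be Cohen generic over $Z_n$. By Lemmas~\ref{lemma: fair}, \ref{lemma: WKL fair} and \ref{lemma: generic fair}, we can do this so that every $Z_n$ is fair.

A Mathias generic over $Z_n$ is cohesive for the $Z_n$-computable sets. So the sets that are computable in some $Z_n$ form an $\omega$-model of $\WKL_0+\COH$ with the required generics. The generics provide $\HYP$. By Lemma~\ref{lemma: fair}, the system $\prod_eC_e$ has no almost periodic point in this model.
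\end{proof}

\section{$\Delta^0_2$ Degrees}
\label{sect: delta2}

\noindent In this section we show that a $\PA$ oracle can be steered towards a minimal choice function, provided that we can approximate the oracle. Using the recursion theorem to force changes in the approximation of a $\Delta^0_2$ oracle is an idea of Ku\v{c}era \cite{Kuc}. The additional point here is that all the changes are forced near a single path, so the alternatives to that path are not destroyed.

\begin{theorem}
\label{thm: delta2}
Every $\Delta^0_2$ $\PA$ degree is an $\AP$ degree. More generally, if $Y$ has $\PA$ degree relative to $A$ and $Y\le_TA'$, then $Y$ computes an almost periodic point of every $A$-computable system.
\end{theorem}
\begin{proof}
We take $A=\emptyset$, as the proof relativizes. By Corollary~\ref{cor: degrees}, it is enough to compute a minimal choice function for a given computable sequence $\seq{E_i}$. A \emph{partial choice} is a string $\sigma$ with $\sigma(i)\in E_i$ for all $i<|\sigma|$. Let $R_e$ be the $e$th c.e.\ set of partial choices, and let $Q_e$ be the $\Pi^0_1$ class of choice functions with no initial segment in $R_e$.

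Since $Y$ has $\PA$ degree, it computes a sequence of choice functions $\seq{y_e}$ such that $y_e\in Q_e$ whenever $Q_e\ne\emptyset$. Since $Y\le_T\zj$, there are uniformly computable choice functions $y_{e,s}$ that converge pointwise to $y_e$. We will enumerate a set $R$, and by the recursion theorem we may use an index $e$ with $R=R_e$. Write $y$, $y_s$ and $Q$ for $y_e$, $y_{e,s}$ and $Q_e$. Let $R[s]$ be the set of strings enumerated before stage $s$.

\subsection*{Construction}
Call $\tau$ \emph{redundant} at stage $s$ if there is a partial choice $\sigma$ such that $|\sigma|\le s$, $\ran\sigma\subseteq\ran\tau$, and $\sigma$ is incompatible with every element of $R[s]\cup\{\tau\}$. If $y_s\rest t$ is redundant at stage $s$ for some $t\le s$, then enumerate $y_s\rest t$ into $R$ for the least such $t$.

\begin{claim}
For every $s$ and every choice function $z$, there is a choice function $z'$ such that $\ran z'\subseteq\ran z$ and $z'$ has no initial segment in $R[s]$.
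\end{claim}
\begin{proof}
We use induction on $s$. Suppose that $z'$ works for $s$, and that an initial segment $\tau$ of $z'$ is enumerated at stage $s$. Let $\sigma$ show that $\tau$ is redundant, and replace the first $|\sigma|$ values of $z'$ by $\sigma$. This does not enlarge the range. The new function extends $\sigma$, so it has no initial segment in $R[s+1]$.
\end{proof}

By the claim and compactness, $Q\neq\emptyset$. Hence $y\in Q$, and no initial segment of $y$ is ever enumerated.

Suppose that $y$ is not minimal. Take $i$ and a choice function $z$ with $\ran z\subseteq\ran y\setminus\{y(i)\}$. Choose $s_0$ so that $y_s\rest(i+1)=y\rest(i+1)$ for all $s\ge s_0$. A string enumerated at a stage $s\geq s_0$ is an initial segment of $y_s$ but not of $y$. So it extends $y\rest(i+1)$.

Apply the claim to $s_0$ and $z$, to obtain $z'$. Let $\sigma=z'\rest m$, where $m$ exceeds $i$ and the length of every string in $R[s_0]$. Then $\sigma$ is incompatible with every element of $R[s_0]$. As $\sigma(i)\ne y(i)$, it is also incompatible with every extension of $y\rest(i+1)$, and hence with every element of $R$.

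Choose $t>i$ with $\ran\sigma\subseteq\ran(y\rest t)$. At every sufficiently large stage $s$, we have $y_s\rest t=y\rest t$, and $\sigma$ shows that this string is redundant. So an initial segment of $y$ is enumerated into $R$. This is a contradiction.
\end{proof}

\begin{corollary}
\label{cor: models}
Every $\omega$-model of $\WKL_0$ that contains only $\Delta^0_2$ sets satisfies $\AP$. Hence $\AP$ is incomparable with $\WKL+\COH$ over $\RCA_0$.
\end{corollary}
\begin{proof}
For each set $A$ in such a model, the model contains a $Y$ of $\PA$ degree relative to $A$, and $Y\le_T\zj\le_TA'$. So Theorem~\ref{thm: delta2} applies.

By the low basis theorem \cite{JS}, there is such a model in which every set is low. It does not satisfy $\COH$, because no low set is cohesive for the primitive recursive sets \cite{JSt}. The other non-implication is Theorem~\ref{thm: sep}.
\end{proof}

\section{The $\AP$ Degrees}
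\label{sect: degrees}

\noindent The $\AP$ degrees and the $\PA$ degrees coincide below $\mathbf{0}'$. They differ below $\mathbf{0}''$, since there is a computably dominated $\PA$ degree there \cite{JS}. So Theorem~\ref{thm: delta2} is optimal in the arithmetical hierarchy. The next corollary shows that even a dominant function does not make up the difference between the two classes.

\begin{corollary}
Every $\AP$ degree is a hyperimmune $\PA$ degree. However, there is a $\PA$ degree that computes a function dominating all computable functions, and that is not an $\AP$ degree.
\end{corollary}
\begin{proof}
An $\AP$ degree is $\PA$ because every non-empty $\Pi^0_1$ class is a system under the identity map. It is hyperimmune by Theorem~\ref{thm: hyp}. For the second statement, take the fair set $Z_2$ in the proof of Theorem~\ref{thm: sep}. It computes a set of $\PA$ degree and a Mathias generic, and the principal function of the generic dominates every computable function.
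\end{proof}

Jeandel and Vanier \cite{JV} raised the possibility that every point of a subshift computes an almost periodic point of that subshift. The subshift $U$ of Corollary~\ref{cor: degrees} is a counterexample, since it has a computable point. There is also a counterexample of finite type in two dimensions. A configuration on $\mathbb{Z}^2$ is \emph{quasiperiodic} if each of its finite patterns occurs in all of its sufficiently large squares. Ballier and Jeandel \cite{BJ} found a tile set for which no quasiperiodic tiling has a computable bound on the size of these squares. Their method of passing to two dimensions gives a lower bound on the degrees of the tilings themselves.

\begin{corollary}
There is a non-empty subshift of finite type on $\mathbb{Z}^2$ all of whose quasiperiodic configurations have $\AP$ degree. None of these is computably dominated, although the subshift has computably dominated configurations.
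\end{corollary}
\begin{proof}
Let $V$ be the set of two-sided sequences all of whose factors lie in the tree of $U$. This is a non-empty effectively closed subshift. By \cite{AS, DRS}, there is a subshift of finite type on $\mathbb{Z}^2$ with a letter-to-letter map onto the set of configurations whose rows all equal a single element of $V$. The right half of a row in the image of a quasiperiodic configuration is an almost periodic point of $U$. Now apply Corollary~\ref{cor: degrees}, Theorem~\ref{thm: hyp} and the hyperimmune-free basis theorem.
\end{proof}

Ramsey's theorem for pairs, $\RT^2_2$, implies $\COH$. So $\AP$ does not imply $\RT^2_2$, by Corollary~\ref{cor: models}. We have not been able to extend Theorem~\ref{thm: sep} from $\COH$ to $\RT^2_2$. The proof of Lemma~\ref{lemma: generic fair} uses the fact that every finite extension found by a $Z$-effective search is a legitimate one, and this is not true when building a homogeneous set.

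\begin{question}
Does $\WKL_0+\RT^2_2$ prove $\AP$?
\end{question}

Every hyperimmune degree computes a weakly $1$-generic set. It is natural to ask whether Theorem~\ref{thm: hyp} can be strengthened in this direction.

\begin{question}
Does every $\AP$ degree compute a $1$-generic set?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGK} U.~Andrews, H.~Ganchev, R.~Kuyper, S.~Lempp, J.~S. Miller, A.~Soskova and M.~Soskova. On cototality and the skip operator in the enumeration degrees. \emph{Trans. Amer. Math. Soc.}, 372, 2019.

\bibitem{AS} N.~Aubrun and M.~Sablik. Simulation of effective subshifts by two-dimensional subshifts of finite type. \emph{Acta Appl. Math.}, 2013.

\bibitem{BJ} A.~Ballier and E.~Jeandel. Computing (or not) quasi-periodicity functions of tilings. In \emph{Journ\'ees Automates Cellulaires (JAC 2010)}, 54--64, 2010. arXiv:1012.1222.

\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic}, 66:1--55, 2001.

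\bibitem{Day} A.~R. Day. On the strength of two recurrence theorems. \emph{J. Symbolic Logic}, 81, 2016. Section numbers refer to arXiv:1305.5858.

\bibitem{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.}, 78:731--764, 2012.

\bibitem{DM} D.~D. Dzhafarov and C.~Mummert. On the strength of the finite intersection principle. \emph{Israel J. Math.}, 196, 2013. arXiv:1109.3374.

\bibitem{FSS} H.~M. Friedman, S.~G. Simpson and R.~L. Smith. Countable algebra and set existence axioms. \emph{Ann. Pure Appl. Logic}, 25:141--181, 1983.

\bibitem{Hat} K.~Hatzikiriakou. Minimal prime ideals and arithmetic comprehension. \emph{J. Symbolic Logic}, 56:67--70, 1991.

\bibitem{HSS} D.~R. Hirschfeldt, R.~A. Shore and T.~A. Slaman. The atomic model theorem and type omitting. \emph{Trans. Amer. Math. Soc.}, 361:5805--5837, 2009.

\bibitem{Jea} E.~Jeandel. Enumeration reducibility in closure spaces with applications to logic and algebra. In \emph{Logic in Computer Science (LICS 2017)}, 2017.

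\bibitem{JV} E.~Jeandel and P.~Vanier. Turing degrees of multidimensional SFTs. arXiv:1108.1012.

\bibitem{JS} C.~G. Jockusch and R.~I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem{JSt} C.~G. Jockusch and F.~Stephan. A cohesive set which is not high. \emph{Math. Logic Quart.}, 39:515--530, 1993.

\bibitem{Kuc} A.~Ku\v{c}era. An alternative, priority-free, solution to Post's problem. In \emph{Mathematical Foundations of Computer Science 1986}, Lecture Notes in Comput. Sci. 233, 493--500. Springer, 1986.

\bibitem{McC} E.~McCarthy. Cototal enumeration degrees and their applications to effective mathematics. \emph{Proc. Amer. Math. Soc.}, 146, 2018.

\bibitem{Sim} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
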